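\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{center}
\textbf{A SHORT PROOF THAT A CURVE OF GENUS $4$ OVER $\F_8$\\
HAS AT MOST $25$ POINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.0cm

\markboth{\textsc{Curves of genus $4$ over $\F_8$}}
{\textsc{Curves of genus $4$ over $\F_8$}}
\pagestyle{myheadings}

\section{Introduction}

We give a short proof of Savitt's theorem \cite{Sav} that the largest
number of rational points on a smooth, projective, geometrically
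irreducible curve of genus $4$ over $\F_8$ is $25$. The idea is that in
characteristic $2$ certain Wronskian determinants are squares or fourth
powers, and that their roots lie in linear series of very small degree.

Savitt excluded $27$ points by a computer search through cubic sections
of quadrics. Howe and Lauter \cite{HL} later excluded the two possible
zeta functions instead, one by producing a double cover from Torelli's
theorem, and the other by means of Deligne modules and Hermitian forms
over a quartic field. The case of $26$ points is treated separately in
Lauter's appendix to \cite{Sav}, through a table of $25$ types of zeta
function, a resultant criterion and Honda--Tate theory. The proof below
handles both cases with one construction. It needs no computer, no list
of zeta functions and no classification of abelian varieties or lattices;
it does not even use the Weil bound. Its tools are Riemann--Roch,
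Riemann--Hurwitz and the basic properties of the Jacobian.

Let $C$ have $N\ge 26$ points, and let $F$ be its Frobenius morphism. In
section \ref{rulings} the quadric containing the canonical curve shows
that $N\le 27$. In section \ref{reductions} we consider the plane spanned
by $FP$ and the tangent line at a variable point $P$. Its coordinates are
squares, and their square roots give a divisor $G$ of degree $33-N$ such
that $G-4P-FP$ is equivalent to an effective divisor for general $P$. In
section \ref{cases} we see that for $N=27$ this produces a map $C\to C$ of
degree $6$, which cannot exist. For $N=26$ we take a second determinant,
and its fourth root gives an impossible relation between the pencils of
degree $3$ on $C$. Section \ref{example} exhibits a curve with $25$ points.

The determinants, and the reason that they vanish at rational points, are
due to St\"ohr and Voloch \cite{SV}. The relation between Wronskians and
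subfields of $p^m$-th powers is studied in \cite{GV}, and the divisor
$\theta$ below is the canonical theta characteristic of \cite{Mum}. The
count in Lemma \ref{nonzero} adapts an argument of Hefez and Voloch
\cite{HV}. The bound $N\le 27$ from the quadric is known: see \cite{Sav}
for rational rulings and compare \cite{CD} for conjugate ones. What we add
is the extraction of roots and its use in section \ref{cases}.

\section{The rulings of the quadric}\label{rulings}

Until section \ref{example}, $C$ is a curve of genus $4$ over $\F_8$ with
$N\ge 26$ rational points, and $D$ is the sum of these points. Points are
taken over an algebraic closure $k$ of $\F_8$, and ``rational'' means
defined over $\F_8$. For a rational divisor $E$ we write
$\LL(E)\subset\F_8(C)$ for its Riemann--Roch space. For any divisor $E$ we
write $\ell(E)$ for the dimension of its Riemann--Roch space over $k$.

A hyperelliptic curve has at most $18$ rational points, so $C$ is
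canonically embedded in $\PP^3$. We recall the following facts
\cite[IV.5.2.2 and IV.5.5.2]{Har}. The curve lies on a unique quadric,
whose rulings cut out the only pencils $|A|$ and $|B|$ of degree $3$ on
$C$, and $A+B$ is canonical. Let $x,y\colon C\to\PP^1$ be the corresponding
maps. They are separable, since their degree is odd, and their fibres are
exactly the collinear effective divisors of degree $3$. If the quadric is
a cone, then $A\sim B$ and we take $x=y$. Otherwise $A\not\sim B$, and
$(x,y)$ embeds $C$ in $\PP^1\times\PP^1$.

\begin{lemma}\label{fibres}
We have $N\le 27$. If $N=26$, then $x$ and $y$ may be taken to be rational.
The sum of the nine fibres of $x$ over $\PP^1(\F_8)$ is then $D+P_x$, and
one of them is $2P_x+Q_x$, where $P_x$ and $Q_x$ are distinct rational
points. The same holds for $y$, with points $P_y$ and $Q_y$.
\end{lemma}

\begin{proof}
Suppose that Frobenius preserves each pencil. Then we may take $x$ and $y$
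rational, and the sum of the nine fibres is a rational divisor of degree
$27$ containing $D$. All the assertions follow.

Otherwise we may take $x$ and $y$ to be conjugate functions over $\F_{64}$,
so that $x(FP)=y(P)^8$ and $y(FP)=x(P)^8$. The curve
$\Gamma\colon y=x^8$ in $\PP^1\times\PP^1$ cuts on $C$ a divisor of degree
$27$, defined over $\F_{64}$ and containing $D$. Hence $N\le27$. If $N=26$,
this divisor is $D+R$ with $R\in C(\F_{64})$. From $y(R)=x(R)^8$ we get
$y(FR)=y(R)$ and $x(FR)=x(R)^{64}=x(R)$, so $R$ is rational, and $C$ is
tangent to $\Gamma$ at $R$. The map $y$ is ramified everywhere on $\Gamma$,
so on $C$ it is ramified at $R$. By conjugation so is $x$. This is
impossible, because $(x,y)$ is an embedding.
\end{proof}

\section{Reductions}\label{reductions}

\subsection{Roots of determinants}

Fix a separating function $t\in\F_8(C)$ and put $K=\dv(dt)$. In
characteristic $2$ the derivative of a Laurent series has only even
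exponents, so $K=2\theta$ for a rational divisor $\theta$ of degree $3$.
Write $f^{(m)}$ for the $m$-th Hasse derivative of $f$ with respect to $t$,
and $f'=f^{(1)}$. Derivatives and powers of vectors are taken entry by
entry. If $e$ is a power of $2$, then $(g^ef)^{(m)}=g^ef^{(m)}$ for $m<e$.

\begin{lemma}\label{root}
Let $e=2$ or $4$, let $E$ be a rational divisor, and let $f$ be a vector of
$e+1$ functions in $\LL(E)$. Then
$$\det\bigl(f,f^{(1)},\dots,f^{(e-1)},f^8\bigr)=w^e
\quad\text{with}\quad
w\in\LL\bigl((1+8/e)E+(e-1)\theta-D\bigr).$$
\end{lemma}

\begin{proof}
Call the determinant $W$. Write $f=\sum_{j<e}t^jf_j^e$ with vectors $f_j$
over $\F_8(C)$. Then $f^{(m)}=\sum_j\binom jm t^{j-m}f_j^e$ for $m<e$, and
row operations give $W=\det(f_0,\dots,f_{e-1},f^{8/e})^e$.

Let $\tau$ be a local parameter at a point $P$, and let $n=\ord_PE$. Form
the analogous determinant $W_P$ from the vector $g=\tau^nf$, which is
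regular at $P$, using derivatives with respect to $\tau$. The product and
chain rules give
$$W_P=\tau^{(e+8)n}\,(dt/d\tau)^{e(e-1)/2}\,W,$$
and $W_P$ is regular at $P$. If $P$ is rational, choose $\tau$ rational.
Then $g$ has entries in $\F_8[[\tau]]$, and Taylor's formula, with
derivatives in $\tau$, reads
$$g^8=g(\tau^8)=\sum_{m\ge0}(\tau^8-\tau)^mg^{(m)}.$$
So the last row of $W_P$ is a combination of the others modulo $\tau^e$,
and $\ord_PW_P\ge e$. Thus $W\in\LL\bigl((e+8)E+e(e-1)\theta-eD\bigr)$, as
required.
\end{proof}

\subsection{The plane through $FP$ and the tangent at $P$}

Let $X=(X_0,\dots,X_3)$ be a basis of $\LL(K)$, giving the canonical
embedding. By Lemma \ref{root} with $e=2$, the maximal minors of the matrix
with rows $X,X',X^8$ are the squares of functions
$$U_0,\dots,U_3\in\LL(G),\qquad\text{where}\quad G=5K+\theta-D,\quad
\deg G=33-N.$$
We number them so that $\det(z,X,X',X^8)=\sum z_iU_i^2$ for every vector
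$z$. They are not all zero. Otherwise $2P+FP$ would be collinear for almost
all $P$ (that is, for all but finitely many), and $x$ or $y$ would have
infinitely many ramification points.

Taking $z=X^8$ and extracting a square root, and then taking $z=X$ and
raising to the fourth power, we obtain
\begin{equation}\label{relations}
\sum X_i^4U_i=0,\qquad \sum X_i^4U_i^8=0.
\end{equation}
For a point $P$ of $C$ with homogeneous coordinates $(p_0:\dots:p_3)$, put
$$u_P=\sum p_i^4U_i\in\LL(G)\otimes k.$$
Up to a scalar, this function depends only on $P$.

\begin{prop}\label{effective}
For almost all $P$ we have $\ell(G-4P-FP)>0$.
\end{prop}

\begin{proof}
Differentiating the first relation in \eqref{relations} gives
$\sum X_i^4U_i^{(m)}=0$ for $m\le 3$, so for almost all $P$ the function
$u_P$ vanishes to order at least $4$ at $P$. Since $U_i(P)^8=U_i(FP)$, the
second relation says that it also vanishes at $FP$. Finally $u_P\ne0$ for
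almost all $P$, because the $U_i$ are not all zero and $C$ lies in no plane.
\end{proof}

\subsection{An obstruction on the Jacobian}

We use the following standard facts about the Jacobian $J$ of $C$; see
\cite{Mil}. The natural map $C\to\Pic^1C$ is a closed immersion. For a
morphism $\phi\colon C\to C$, the endomorphisms $\phi_*$ and $\phi^*$ of $J$
are exchanged by the Rosati involution, and $\phi_*\phi^*=\deg\phi$. (All
three are zero if $\phi$ is constant.) On a Tate module of $J$ at an odd
prime, which has rank $8$, both $F_*$ and $F^*$ have trace $9-N$.

\begin{lemma}\label{selfmap}
Let $\epsilon=\pm1$, and let $E$ be a divisor of degree $1-5\epsilon$. Then
$\ell\bigl(E+\epsilon(4P+FP)\bigr)=0$ for almost all $P$.
\end{lemma}

\begin{proof}
If not, the morphism $C\to\Pic^1C$ sending $P$ to the class of
$E+\epsilon(4P+FP)$ has its image in $C$. It therefore defines a morphism
$\phi\colon C\to C$ with $\phi_*=\epsilon(4+F_*)$, and
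$$\deg\phi=(4+F_*)(4+F^*)=24+4(F_*+F^*).$$
Taking traces gives $\deg\phi=33-N$, which is $6$ or $7$. But by
Riemann--Hurwitz a nonconstant map from $C$ to itself is purely
inseparable, so its degree is a power of $2$.
\end{proof}

\section{Analysis of the two cases}\label{cases}

\subsection{Curves with $27$ points}

If $N=27$, then $\deg G=6$, and Proposition \ref{effective} contradicts
Lemma \ref{selfmap}.

\subsection{Curves with $26$ points}

Now let $N=26$, so that $\deg G=7$. Take $x$ and $y$ as in Lemma
\ref{fibres}, and let $A$ and $B$ be their polar divisors.

\begin{lemma}\label{nonzero}
The function $u_P$ is nonzero for every point $P$ of $C$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset k^4$ be the space of $z$ with $\det(z,X,X',X^8)=0$. It
is defined over $\F_8$, and $u_P=0$ means that it contains the coordinate
vector of $FP$. Suppose that $\dim\Lambda\ge2$. After a rational change of
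coordinates, the hyperplane spanned by $X,X',X^8$ contains $(0,0,1,0)$ and
$(0,0,0,1)$. Then $(X_0,X_1)$ and $(X_0^8,X_1^8)$ are proportional, which is
absurd since $X_1/X_0$ is not constant. So if the lemma fails, $\Lambda$ is
the line corresponding to a rational point $O$ of $C$, say $O=(0:0:0:1)$.

The vector $Y=(X_0,X_1,X_2)$ is a basis of $\LL(K-O)$, and it defines the
projection $\pi$ from $O$, which maps $C$ birationally to a plane quintic.
In particular $Y\wedge Y'\neq0$. Since $\det(Y,Y',Y^8)=0$, we have
$$Y\wedge Y^8=\lambda\,Y\wedge Y'$$
for a nonzero function $\lambda$. Multiplying $Y$ by a function $h$
multiplies $\lambda$ by $h^7$, and replacing $t$ by $\tau$ multiplies it by
$d\tau/dt$. Hence the coefficient of a point $R$ in the divisor
$$\dv\lambda+7(K-O)-K,$$
which has degree $29$, is the order of $\lambda$ computed with a local
parameter $\tau$ at $R$ and with $Y$ scaled to be regular and nonzero at $R$.

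If $\pi(R)$ is not rational, then $Y\wedge Y^8$ does not vanish at $R$, and
this coefficient is at most $0$. If $\pi(R)$ is rational, a rational change
of coordinates lets us assume that $Y=(1,f,g)$ with $f(R)=0$. Then
$f^8-f=\lambda\,df/d\tau$, and the coefficient is at most $1$. So at least
$29$ points have rational image under $\pi$, and one of them, $R$, is not
rational. As $\pi(FR)=\pi(R)$, the divisor $O+R+FR$ is collinear, and so is
a fibre of $x$ or $y$. But by Lemma \ref{fibres} a fibre through a rational
point consists of rational points.
\end{proof}

\begin{prop}\label{class}
We have $\ell(16K+3B-4D)>0$.
\end{prop}

\begin{proof}
The divisor $E=G+B$ has degree $10$, so $\LL(E)$ has a basis
$f=(f_1,\dots,f_7)$. Let $M$ be the $5\times7$ matrix with rows
$f,f^{(1)},f^{(2)},f^{(3)},f^8$. For almost all $P$, the kernel of $M(P)$
has dimension $\ell(E-4P-FP)$. By Riemann--Roch this equals
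$2+\ell(K-E+4P+FP)$, which is $2$ for almost all $P$ by Lemma
\ref{selfmap}. Thus $M$ has rank $5$.

We can write down its kernel. For $j=0,1$, write
$y^jU_i=\sum_r c_{ijr}f_r$ with $c_{ijr}\in\F_8$, and put
$$n_{jr}=\sum_i c_{ijr}^2X_i\in\LL(K),\qquad
v_j=(n_{jr}^4)_r=\Bigl(\sum_i c_{ijr}X_i^4\Bigr)_r.$$
By \eqref{relations},
$$f\cdot v_j=y^j\sum X_i^4U_i=0,\qquad
f^8\cdot v_j=y^{8j}\sum X_i^4U_i^8=0.$$
The entries of $v_j$ are fourth powers, so also $f^{(m)}\cdot v_j=0$ for
$m\le3$. Hence $Mv_0=Mv_1=0$.

For each pair $I$ of column indices, let $n_I\in\LL(2K)$ be the
corresponding minor of the $2\times7$ matrix $(n_{jr})$. When $X$ is scaled
to be regular and nonzero at a point $P$, the vectors $v_0(P)$ and $v_1(P)$
are the coordinates of $u_P$ and $yu_P$ in the basis $f$. They are
independent by Lemma \ref{nonzero}. So for each $P$ there is an $I$ with
$\ord_Pn_I=-\ord_P(2K)$.

By Lemma \ref{root} with $e=4$, the minor of $M$ which omits the columns
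$I$ is $w_I^4$, with $w_I\in\LL(3E+3\theta-D)$. Since $v_0$ and $v_1$ form a
basis of the kernel of $M$, these minors are proportional to the minors
$n_I^4$ of $(v_0,v_1)$. That is, there is a nonzero function $\psi$ with
$w_I=\psi n_I$ for all $I$. Choosing $I$ at each point as above, we find
that $\psi\in\LL(3E+3\theta-D-2K)$. Finally,
$$3E+3\theta-D-2K=13K+6\theta+3B-4D=16K+3B-4D.\qedhere$$
\end{proof}

By Lemma \ref{fibres},
$$2D\sim 9K-P_x-P_y,\qquad 2P_x\sim A-Q_x,\qquad 2P_y\sim B-Q_y.$$
Therefore
$$16K+3B-4D\sim B-2A+2P_x+2P_y\sim 2B-A-Q_x-Q_y.$$
This class has degree $1$, so Proposition \ref{class} gives a point $R$ with
\begin{equation}\label{final}
2B\sim A+Q_x+Q_y+R.
\end{equation}

If the quadric is a cone, then $x=y$, and \eqref{final} says that $2Q_x+R$
is a fibre of $x$. But the fibre through $Q_x$ is $2P_x+Q_x$, with
$P_x\ne Q_x$.

If the quadric is smooth, then $2B\not\sim K$, so $\ell(2B)=3$ and $\LL(2B)$
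has the basis $1,y,y^2$. Every member of $|2B|$ is thus a sum of two fibres
of $y$. By \eqref{final}, every fibre of $x$ is contained in such a sum.
But $(x,y)$ is an embedding, so $y$ takes three different values on an
unramified fibre of $x$.

So $N=26$ is also impossible, and we have proved:

\begin{thm}\label{upper}
A smooth, projective, geometrically irreducible curve of genus $4$ over
$\F_8$ has at most $25$ rational points.
\end{thm}

\section{An example}\label{example}

Curves with $25$ points were known before \cite{Sav}, and those defined
over $\F_2$ are listed in \cite{Xar}. Here is a model that can be checked
by hand. Put $a=x^2+x+1$ and $b=a^3+a^2+a$, and consider the equation
$$w^3+aw+b=0.$$
In the coordinates $(X_0:X_1:X_2:X_3)=(1:x:x^2:w)$, it is the intersection
of the cone $X_0X_2=X_1^2$ with a cubic surface that misses the vertex.

At a singular point with $X_0\ne0$ we would have $w^2=a$ and $w=a^2+1$,
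hence $b=0$ and $a^4+a+1=0$. This cannot happen, since $b=0$ forces
$a\in\F_4$. On the line $X_0=X_1=0$ the cubic restricts to $X_3^3+X_2^3$.
This gives three smooth points, exactly one of which is rational. So we
have a smooth complete intersection of a quadric and a cubic, which is a
geometrically irreducible curve of genus $4$.

For $x\in\F_8$ the element $a$ has trace $a^4+a^2+a=1$. Hence $a\neq0$ and
$b^2=a^2(a^4+a^2+1)=a^3$, so that $a=c^2$ and $b=c^3$ for some
$c\in\F_8^\times$. The equation becomes $(w/c)^3+(w/c)+1=0$, which has three
roots in $\F_8$. The curve therefore has $8\cdot3+1=25$ rational points.
With Theorem \ref{upper}, this gives:

\begin{cor}[Savitt]
The maximum of $\#C(\F_8)$, over all curves $C$ of genus $4$ over $\F_8$,
is $25$.
\end{cor}

\noindent\textbf{Remark.} In the arXiv text of the appendix to \cite{Sav},
Proposition A.2 excludes the type $(5,5,\frac{7\pm\sqrt{17}}2)$ for $N=26$
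on the ground that the number of places of degree $2$ would be negative.
There seems to be a slip in that calculation: this type gives $46$ points
over $\F_{64}$, and so $10$ such places. The type can be excluded instead
by \cite[Theorem 1(b)]{HL}, which would make $C$ a double cover of a curve
of genus $2$, with a single ramification point, so that $N$ would be odd.
Our proof uses neither argument.

\begin{thebibliography}{[Mum]}

\bibitem[CD]{CD} Couvreur, A. and I. Duursma. {\em Evaluation codes from
smooth quadric surfaces and twisted Segre varieties.} Des. Codes Cryptogr.
\textbf{66} (2013), pp. 291--303. arXiv:1101.4603.

\bibitem[GV]{GV} Garc\'{\i}a, A. and J. F. Voloch. {\em Wronskians and
linear independence in fields of prime characteristic.} Manuscripta Math.
\textbf{59} (1987), pp. 457--469.

\bibitem[Har]{Har} Hartshorne, R. {\em Algebraic Geometry.} New York:
Springer-Verlag, 1977.

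\bibitem[HV]{HV} Hefez, A. and J. F. Voloch. {\em Frobenius non classical
curves.} Arch. Math. \textbf{54} (1990), pp. 263--273.

\bibitem[HL]{HL} Howe, E. W. and K. E. Lauter. {\em Improved upper bounds
for the number of points on curves over finite fields.} Ann. Inst. Fourier
\textbf{53} (2003), pp. 1677--1737; corrigendum, \textbf{57} (2007),
pp. 1019--1021. arXiv:math/0207101.

\bibitem[Mil]{Mil} Milne, J. S. {\em Jacobian varieties.} In: Arithmetic
Geometry (G. Cornell and J. H. Silverman, eds.). New York: Springer-Verlag,
1986, pp. 167--212.

\bibitem[Mum]{Mum} Mumford, D. {\em Theta characteristics of an algebraic
curve.} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), pp. 181--192.

\bibitem[Sav]{Sav} Savitt, D. {\em The maximum number of points on a curve
of genus $4$ over $\F_8$ is $25$.} With an appendix by K. Lauter. Canad. J.
Math. \textbf{55} (2003), pp. 331--352. arXiv:math/0201226.

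\bibitem[SV]{SV} St\"ohr, K.-O. and J. F. Voloch. {\em Weierstrass points
and curves over finite fields.} Proc. London Math. Soc. (3) \textbf{52}
(1986), pp. 1--19.

\bibitem[Xar]{Xar} Xarles, X. {\em A census of all genus $4$ curves over the
field with $2$ elements.} arXiv:2007.07822, 2020.

\end{thebibliography}

\end{document}
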